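\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\wh}{\widehat}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dec}{dec}

\begin{document}

\title[Limits of second countable quantum groups]{Locally compact quantum groups are limits of second countable ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kakutani--Kodaira theorem for arbitrary locally compact quantum groups. Every such quantum group $\G$ is exhausted, together with its dual, by second countable quantum groups cut out by commuting pairs of group-like projections. If $\G$ is $\sigma$-compact, its dual is a directed union of second countable open quantum subgroups. In contrast with the classical case, $\G$ need not have any $\sigma$-compact open quantum subgroup, and we determine when it has one. We also show that the predual of every von Neumann algebra has a commutative projectional skeleton whose adjoints are conditional expectations, which answers a question of Oktay. As applications, property (T) implies $\sigma$-compactness, and the theorem of Kaimanovich--Vershik and Rosenblatt holds for quantum groups without a separability assumption.
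\end{abstract}

\maketitle

\section{Introduction}

This paper brings together locally compact quantum groups and the theory of non-separable Banach spaces. Its purpose is to extend the Kakutani--Kodaira theorem to the quantum groups of J.~Kustermans and S.~Vaes \cite{KV1,KV2}.

A locally compact group $G$ is reduced to second countable groups in two steps. First, $G$ is the directed union of its $\sigma$-compact open subgroups $G_0$. Second, by the theorem of Kakutani and Kodaira \cite{KaKo} (see also \cite[2.B.6]{CH}), each $G_0$ is the projective limit of its second countable quotients $G_0/N$ by compact normal subgroups. We show that for quantum groups the first step fails and the second one survives. Moreover, the two steps can be replaced by a single construction which always works.

Let $\G=(M,\Delta)$ be a locally compact quantum group. Its algebra $M=L^\infty(\G)$ and the dual algebra $\wh M$ act on the same Hilbert space $H=L^2(\G)$. We call $\G$ \emph{second countable} if $H$ is separable, and \emph{$\sigma$-compact} if the C$^*$-algebra $C_0(\G)$ is $\sigma$-unital. A non-zero projection $p\in M$ is \emph{group-like} if $\Delta(p)(1\otimes p)=p\otimes p$. In the classical situation above, the characteristic function of $G_0$ and the operator of averaging over $N$ are group-like projections in $M$ and $\wh M$, and their product is the projection onto $L^2(G_0/N)$.

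The sense in which we take limits comes from Banach space theory. A \emph{commutative $1$-projectional skeleton} on a Banach space $X$ is a family $(P_s)_{s\in\cS}$ of commuting norm one projections, indexed by an up-directed partially ordered set, such that:
\begin{itemize}
\item the spaces $P_sX$ are separable and cover $X$;
\item $s\le t$ implies $P_sX\subset P_tX$;
\item every increasing sequence $(s_n)$ has a supremum $s$, and $\bigcup_nP_{s_n}X$ is dense in $P_sX$.
\end{itemize}
The spaces having such a family are exactly the \emph{$1$-Plichko} spaces \cite[Theorem 27]{Kub}.

U.~Haagerup used modular theory to show that every separable subspace of a von Neumann algebra predual lies in a separable $1$-complemented one \cite[Theorem IX.1]{GGMS}. M.~Bohata, J.~Hamhalter and O.~Kalenda \cite{BHK} proved that these preduals are $1$-Plichko. Recently O.~Oktay \cite{Okt} asked whether the skeleton can always be chosen so that the maps $P_s^*$ are conditional expectations, and treated group von Neumann algebras by means of the structure theory of locally compact groups. Decompositions and cardinal invariants of the algebras $L^\infty(G)$ and $VN(G)$ had been studied by Z.~Hu \cite{Hu} and by Z.~Hu and M.~Neufang \cite{HN}. We know of no comparable reduction for general quantum groups, or even for Kac algebras. Countability is instead taken as a hypothesis, for instance in \cite{BK} and \cite[Section 4]{KNR}.

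Our main theorem provides the reduction. Here and below, as in \cite{Okt}, a \emph{conditional expectation} is a norm one projection onto a $\sigma$-weakly closed $*$-subalgebra whose unit may differ from $1$.

\begin{theorem}\label{t:main}
For every locally compact quantum group $\G$ there are an up-directed family $(\G_s)_{s\in\cS}$ of second countable locally compact quantum groups and $\sigma$-finite group-like projections $p_s\in M$, $\wh p_s\in\wh M$ with the following properties.
\begin{enumerate}[$(i)$]
\item The projections $p_s$ and $\wh p_s$ commute and $L^2(\G_s)=p_s\wh p_sH$. These subspaces increase and cover $H$. The multiplicative unitary of $\G_s$ is the restriction of that of $\G$.
\item $L^\infty(\G_s)$ is a von Neumann subalgebra of $p_sMp_s$. It is the range of a normal conditional expectation $E_s$ on $M$ which intertwines the comultiplications.
\item The preadjoints of the maps $E_s$ form a commutative $1$-projectional skeleton on $L^1(\G)$, whose ranges are subalgebras isometrically isomorphic to $L^1(\G_s)$. The restrictions of the maps $E_s$ form such a skeleton on $C_0(\G)$, with ranges $C_0(\G_s)$.
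\end{enumerate}
Assertions $(ii)$ and $(iii)$ also hold for $\wh\G$, with $\wh p_s$ and the duals of the $\G_s$.
\end{theorem}

The next result describes what remains of the two classical steps. Its first part is the direct analogue of the Kakutani--Kodaira theorem, since a quotient of $G$ by a compact normal subgroup gives an open quantum subgroup of the dual of $G$.

\begin{theorem}\label{t:open}
Let $\G$ be a locally compact quantum group.
\begin{enumerate}[$(a)$]
\item $\G$ is $\sigma$-compact if and only if $M$ is $\sigma$-finite. In this case one can take $p_s=1$ for all $s$. Then the comultiplication of $\G_s$ is the restriction of $\Delta$, and the duals $\wh{\G_s}$ are second countable open quantum subgroups of $\wh\G$ whose supports $\wh p_s$ increase to $1$.
\item $\G$ has a $\sigma$-compact open quantum subgroup if and only if $M$ has a non-zero $\sigma$-finite central projection.
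\item There is a unimodular Kac algebra with no $\sigma$-compact open quantum subgroup.
\end{enumerate}
\end{theorem}

Thus the projections $p_s$ cannot in general be chosen central. The proof of Theorem~\ref{t:main} begins with a construction valid in any von Neumann algebra, which answers Oktay's question.

\begin{theorem}\label{t:vN}
The predual of every non-zero von Neumann algebra has a commutative $1$-projectional skeleton whose adjoints are normal conditional expectations.
\end{theorem}

Like Haagerup's argument, the construction applies Takesaki's theorem to small subalgebras invariant under the modular group. We choose them so that their $L^2$-spaces are spanned by subsets of one fixed orthonormal basis. This makes the expectations commute, and it allows us to treat $M$ and $\wh M$ at the same time. The key point of the quantum group case is then the identity $e_S=p_S\wh p_S$ in Theorem~\ref{t:precise}.

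Section~\ref{s:prelim} collects the background. Theorems~\ref{t:vN}, \ref{t:main} and~\ref{t:open} are proved in Sections~\ref{s:vN}, \ref{s:qg} and~\ref{s:open}, respectively. The following is immediate from Theorem~\ref{t:main}$(iii)$. For compact abelian groups it is contained in \cite{Kal}.

\begin{corollary}
$C_0(\G)$ is $1$-Plichko for every locally compact quantum group $\G$. In particular, so is the reduced C$^*$-algebra of every locally compact group. \hfill$\Box$
\end{corollary}

Section~\ref{s:appl} contains two applications. Property (T) implies $\sigma$-compactness; this was known for groups \cite{Kaz} and for discrete quantum groups \cite{Fim2}. Further, $\G$ has a normal state with trivial Poisson boundary if and only if it is amenable and $\sigma$-compact. This extends results of \cite{KaVe,Ros} for groups and of \cite{KNR} for quantum groups with separable $L^1(\G)$.

\section{Notation and preliminaries}\label{s:prelim}

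Inner products are linear in the first variable. We put $\omega_{\xi,\eta}(x)=\ip{x\xi}{\eta}$ and $\omega_\xi=\omega_{\xi,\xi}$. A projection is \emph{$\sigma$-finite} if it majorizes no uncountable orthogonal family of non-zero projections, or equivalently if it is the support of a normal positive functional. By $\dec(M)$ we denote the supremum of the cardinalities of orthogonal families of non-zero projections in $M$.

\subsection{Weights}\label{ss:weights}
Let $\varphi$ be a normal semifinite faithful (n.s.f.) weight on a von Neumann algebra $M$. Put $\nn=\{x\in M:\varphi(x^*x)<\infty\}$, let $\Lambda:\nn\to H$ be the GNS map, and regard $M$ as acting on $H$. We write $J$, $\nabla$ and $(\sigma_t)$ for the modular conjugation, operator and group. We use the following facts from \cite[Chapters VI--IX]{Tak}.
\begin{enumerate}[(W1)]
\item $JMJ=M'$, the space $\Lambda(\nn\cap\nn^*)$ is dense in $H$, and $\nabla^{it}\Lambda(x)=\Lambda(\sigma_t(x))$ for $x\in\nn$. Moreover, $J\nabla^{1/2}\Lambda(x)=\Lambda(x^*)$ for $x\in\nn\cap\nn^*$.
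\item $JaJ\Lambda(x)=xJ\Lambda(a)$ for $a,x\in\nn$.
\item Let $p$ be a projection fixed by $(\sigma_t)$. Then $\nn p\subset\nn$ and $\Lambda(xp)=JpJ\Lambda(x)$ for $x\in\nn$. The restriction of $\varphi$ to $pMp$ is n.s.f., and its modular group is the restriction of $(\sigma_t)$.
\item (Takesaki's theorem.) Let $N\subset M$ be a unital von Neumann subalgebra, invariant under $(\sigma_t)$, on which $\varphi$ is semifinite. Then there is a faithful normal conditional expectation $E$ onto $N$ with $\varphi\circ E=\varphi$. For $x\in\nn$, the vector $\Lambda(E(x))$ is the orthogonal projection of $\Lambda(x)$ onto the closure of $\Lambda(N\cap\nn)$.
\end{enumerate}

\subsection{Elements of locally compact quantum groups}\label{ss:qg}
A \emph{locally compact quantum group} is a von Neumann algebra $M$ with a coassociative normal unital $*$-homomorphism $\Delta:M\to M\vt M$ which admits a left invariant and a right invariant n.s.f.\ weight. Left invariance of $\varphi$ means that
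$$\varphi((\omega\otimes\id)\Delta(x))=\omega(1)\varphi(x)\qquad(\omega\in M_*^+,\ x\in M^+,\ \varphi(x)<\infty),$$
and right invariance is defined symmetrically. The predual $L^1(\G)=M_*$ is a Banach algebra under $\omega*\omega'=(\omega\otimes\omega')\Delta$.

We apply the notation of Subsection~\ref{ss:weights} to the left Haar weight $\varphi$, and put hats on the objects attached to the dual quantum group. The flips on $H\otimes H$ and $M\vt M$ are denoted by $\Sigma$ and $\chi$. The following facts can be found in \cite{KV1} and \cite[Sections 1 and 2]{KV2}. They require no countability assumption.
\begin{enumerate}[(Q1)]
\item If $x\in\nn$ and $\omega\in M_*$, then $(\omega\otimes\id)\Delta(x)\in\nn$. The multiplicative unitary $W\in M\vt\wh M$ is determined by
$$\Lambda((\omega\otimes\id)\Delta(x))=(\omega\otimes\id)(W^*)\Lambda(x),$$
and $\Delta(x)=W^*(1\otimes x)W$ for all $x\in M$.
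\item The operators $\lambda(\omega)=(\omega\otimes\id)(W)$, $\omega\in M_*$, are $\sigma$-weakly dense in $\wh M$. The algebra $C_0(\G)$ is the norm closure of $\{(\id\otimes\wh\omega)(W):\wh\omega\in\wh M_*\}$. It is $\sigma$-weakly dense in $M$, and $W$ is a multiplier of $C_0(\G)\otimes\mathbb K(H)$.
\item Let $\mathcal I$ be the set of $\omega\in M_*$ for which there is $\xi(\omega)\in H$ such that $\omega(x^*)=\ip{\xi(\omega)}{\Lambda(x)}$ for all $x\in\nn$. It is norm dense in $M_*$. The dual Haar weight $\wh\varphi$ has a GNS map $\wh\Lambda:\wh\nn\to H$ with $\lambda(\mathcal I)\subset\wh\nn$ and $\wh\Lambda(\lambda(\omega))=\xi(\omega)$. The multiplicative unitary of $\wh\G$ is $\Sigma W^*\Sigma$, and dualizing twice gives back $\G$ and $\Lambda$.
\item The unitary antipode $R(x)=\wh Jx^*\wh J$ is an involutive $*$-antiautomorphism of $M$ with $\Delta R=\chi(R\otimes R)\Delta$. The scaling group of $M$ is $\tau_t(x)=\wh\nabla^{it}x\wh\nabla^{-it}$. Finally, $(\wh J\otimes J)W(\wh J\otimes J)=W^*$.
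\end{enumerate}

Following \cite{KKS}, $\mathbb H$ is an \emph{open quantum subgroup} of $\G$ if there is a surjective normal $*$-homomorphism $M\to L^\infty(\mathbb H)$ intertwining the comultiplications. By \cite[Theorem 4.3]{KKS}, taking the support of this homomorphism gives a bijection between open quantum subgroups and central group-like projections $q\in M$. In particular $L^\infty(\mathbb H)\cong Mq$.

\subsection{Closed sets of indices}\label{ss:closed}
Fix an orthonormal basis $(\varepsilon_i)_{i\in I}$ of $H$. For $S\subset I$ let $H_S$ be the closed span of $\{\varepsilon_i:i\in S\}$, and let $e_S$ be the projection onto $H_S$. For $\xi\in H$ let $\supp\xi$ be the smallest $S$ with $\xi\in H_S$. For $\zeta\in H\otimes H$ let $\supp\zeta$ be the smallest $S$ with $\zeta\in H_S\otimes H_S$. These sets are countable.

A \emph{rule} is a map $\Phi$ assigning a countable subset of $I$ to each finite subset of $I$. A set $S\subset I$ is \emph{$\Phi$-closed} if $\Phi(T)\subset S$ for every finite $T\subset S$. Intersections and directed unions of $\Phi$-closed sets are $\Phi$-closed. By iterating $\Phi$ countably many times, we see that each $S\subset I$ lies in a $\Phi$-closed set of cardinality at most $\max(|S|,\aleph_0)$.

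\section{Preduals of von Neumann algebras}\label{s:vN}

In this section we prove Theorem~\ref{t:vN}, in a form suited to later use. Let $M$ be a non-zero von Neumann algebra with an n.s.f.\ weight $\varphi$.

For each $i\in I$ choose elements $a_{i,n}\in\nn\cap\nn^*$ with $\Lambda(a_{i,n})\to\varepsilon_i$ as $n\to\infty$. For $S\subset I$, let $A_S\subset\nn\cap\nn^*$ be the $*$-algebra over $\mathbb Q+\sqrt{-1}\,\mathbb Q$ generated by
$$\{\sigma_t(a_{i,n}):i\in S,\ n\in\mathbb N,\ t\in\mathbb Q\}.$$
No unit is adjoined. The $\sigma$-weak closure $M_S$ of $A_S$ is a von Neumann algebra, whose unit we denote by $p_S$. Clearly $M_S$ and $p_S$ increase with $S$. Fix $i_0\in I$ and define a rule by
$$\Phi_\varphi(T)=\{i_0\}\cup\bigcup_{a\in A_T}\supp\Lambda(a).$$

\begin{proposition}\label{p:closed}
Let $S$ be a $\Phi_\varphi$-closed set.
\begin{enumerate}[$(i)$]
\item $e_S$ commutes with $M_S$, with $J$ and with all $\nabla^{it}$.
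\item There is a normal conditional expectation $E_S$ of $M$ onto $M_S$ such that $E_S(\nn)\subset\nn$ and
\begin{equation}\label{e:Lambda}
\Lambda(E_S(x))=e_S\Lambda(x)\qquad(x\in\nn).
\end{equation}
In particular, an element $x\in\nn$ lies in $M_S$ if and only if $\Lambda(x)\in H_S$.
\item The restriction of $\varphi$ to $M_S$ is n.s.f., and its GNS representation is $y\mapsto y|_{H_S}$. Moreover,
\begin{equation}\label{e:compress}
e_Sxe_S=E_S(x)e_S\qquad(x\in M).
\end{equation}
\item $p_S$ is the smallest projection of $M$ majorizing $e_S$. Equivalently, $M'H_S$ spans a dense subspace of $p_SH$. If $S$ is countable, then $p_S$ is $\sigma$-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $e=e_S$ and $p=p_S$. Each element of $A_S$ lies in $A_T$ for some finite $T\subset S$, so $\Lambda(A_S)\subset H_S$. By the choice of the $a_{i,n}$, the set $\Lambda(A_S)$ is dense in $H_S$. In particular $e\le p$.

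$(i)$ The set $\Lambda(A_S)$ is invariant under $A_S$ and under $\nabla^{it}$ for rational $t$. Hence $e$ commutes with $M_S$ and, by continuity, with $\nabla^{it}$ for all real $t$. Likewise $\sigma_t(M_S)=M_S$ for all real $t$, and so $\sigma_t(p)=p$.

As $H_S$ reduces $\nabla$, the set $\nabla^{1/2}\Lambda(A_S)$ lies in $H_S$. We claim that it is total there. Let $\eta\in H_S$ be orthogonal to it and let $\xi\in\Lambda(A_S)$. Then $\ip{\nabla^{it}\nabla^{1/2}\xi}{\eta}=0$ for rational $t$, hence for all $t$. If $Q$ is the spectral measure of $\nabla$, this says that the finite measure $r^{1/2}\,d\ip{Q(r)\xi}{\eta}$ on the group $(0,\infty)$ has zero Fourier transform. Thus $\ip{Q(\cdot)\xi}{\eta}=0$, and $\ip{\xi}{\eta}=0$. It follows that $\eta=0$, which proves the claim. By (W1), $J$ maps this total set into $H_S$. Therefore $JH_S=H_S$.

$(ii)$ Let $x\in M_S\cap\nn$. For $a\in A_S$, (W2) and $(i)$ give
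$$JaJ\Lambda(x)=xJ\Lambda(a)\in H_S.$$
By $\sigma$-weak density we may replace $a$ by $p$ on the left. Then (W3) yields $\Lambda(x)=JpJ\Lambda(x)\in H_S$. So the closure of $\Lambda(M_S\cap\nn)$ is exactly $H_S$.

The weight $\varphi$ is semifinite on $M_S$ because $A_S\subset\nn$. By (W3) we can apply (W4) to the inclusion $M_S\subset pMp$. Let $E$ be the resulting faithful expectation, and put $E_S(x)=E(pxp)$. We have $e\le p$ and $e=JeJ\le JpJ$. Hence, for $x\in\nn$,
$$\Lambda(E_S(x))=e\Lambda(pxp)=e\,p\,JpJ\Lambda(x)=e\Lambda(x).$$
The last assertion of $(ii)$ follows since $\Lambda$ is injective.

$(iii)$ The first statement was obtained in the proof of $(ii)$. For $x\in M$ and $a\in A_S$,
$$ex\Lambda(a)=\Lambda(E_S(xa))=\Lambda(E_S(x)a)=E_S(x)\Lambda(a),$$
which is \eqref{e:compress}.

$(iv)$ Let $q\in M$ be a projection with $q\ge e$. Then $E_S(1-q)e=0$ by \eqref{e:compress}. As $M_S$ acts faithfully on $H_S$, we get $E(p(1-q)p)=0$. Since $E$ is faithful, $q\ge p$. If $S$ is countable, then $p$ is the supremum of the supports of the countably many states $\omega_{\varepsilon_i}$, $i\in S$, and so is $\sigma$-finite.
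\end{proof}

For a $\Phi_\varphi$-closed set $S$ put $P_S\omega=\omega\circ E_S$ for $\omega\in M_*$, and $X_S=P_SM_*$. The next proposition contains Theorem~\ref{t:vN}.

\begin{proposition}\label{p:skeleton}
Let $\Phi$ be a rule with $\Phi(T)\supset\Phi_\varphi(T)$ for all $T$. Let $\cS$ be the family of countable $\Phi$-closed sets, ordered by inclusion. Then $(P_S)_{S\in\cS}$ is a commutative $1$-projectional skeleton on $M_*$, and $E_SE_T=E_{S\cap T}$ for $S,T\in\cS$. Every $\sigma$-finite projection of $M$ is majorized by some $p_S$ with $S\in\cS$.
\end{proposition}

\begin{proof}
By Subsection~\ref{ss:closed}, $\cS$ is up-directed and is stable under intersections and countable increasing unions. Each $S\in\cS$ contains $i_0$, so $\|P_S\|=1$. Since $e_Se_T=e_{S\cap T}$, formula \eqref{e:Lambda} shows that $E_SE_T=E_{S\cap T}$ on $\nn$. By normality this holds on $M$.

By Proposition~\ref{p:closed}$(iii)$, the elements of $X_S$ are the normal functionals on $e_SMe_S\subset B(H_S)$ composed with $x\mapsto e_Sxe_S$. Hence $X_S$ is the closed span of $\{\omega_{\xi,\eta}:\xi,\eta\in H_S\}$. This description shows that $X_S$ is separable and increases with $S$. It also shows that $\bigcup_nX_{S_n}$ is dense in $X_S$ when $S_n$ increases to $S$. Every normal functional is a sum of countably many vector functionals, and every vector has countable support. So the spaces $X_S$ cover $M_*$.

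Finally, a non-zero $\sigma$-finite projection $q$ is the support of a normal state $\omega$. If $\omega\in X_S$, then $\omega(p_S)=\omega(E_S(1))=1$, whence $q\le p_S$.
\end{proof}

\section{The case of locally compact quantum groups}\label{s:qg}

We now prove a more precise version of Theorem~\ref{t:main}. Apply Section~\ref{s:vN} to both $(M,\varphi)$ and $(\wh M,\wh\varphi)$, using the \emph{same} basis of $H$. For finite $T\subset I$ put
$$\Phi(T)=\Phi_\varphi(T)\cup\Phi_{\wh\varphi}(T)\cup\bigcup_{i,j\in T}\bigl(\supp W(\varepsilon_i\otimes\varepsilon_j)\cup\supp W^*(\varepsilon_i\otimes\varepsilon_j)\bigr).$$
We call the $\Phi$-closed sets \emph{admissible}, and from now on $\cS$ is the family of countable admissible sets.

An admissible set $S$ provides the objects $M_S,p_S,E_S,X_S$ and $\wh M_S,\wh p_S,\wh E_S,\wh X_S$. The projection $e_S$ commutes with $J$, $\wh J$, $\nabla^{it}$ and $\wh\nabla^{it}$. Further, $e_S\otimes e_S$ commutes with $W$, so $W$ restricts to a unitary $W_S$ on $H_S\otimes H_S$. By (Q3) the setting is symmetric in $\G$ and $\wh\G$, and every statement proved for one of them holds for the other.

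\begin{theorem}\label{t:precise}
Let $S$ be admissible, and let $\Delta_S$ be the restriction of $(E_S\otimes E_S)\Delta$ to $M_S$.
\begin{enumerate}[$(i)$]
\item $\G_S=(M_S,\Delta_S)$ is a locally compact quantum group with left Haar weight $\varphi|_{M_S}$ and multiplicative unitary $W_S$. Its dual is $(\wh M_S,\wh\Delta_S)$. Moreover,
$$(E_S\otimes E_S)\Delta=\Delta_SE_S,\qquad E_SR=RE_S.$$
\item The projection $p_S$ is group-like and is fixed by $R$ and by the scaling group. For $x\in M_S$,
\begin{equation}\label{e:onesided}
(p_S\otimes1)\Delta(x)=(1\otimes p_S)\Delta(x)=\Delta_S(x).
\end{equation}
\item $e_S=p_S\wh p_S=\wh p_Sp_S$.
\end{enumerate}
\end{theorem}

Until the end of its proof we fix $S$ and write $e,p,\wh p,E,\wh E$ without the subscript. Proposition~\ref{p:closed}$(iv)$ has the following consequence, which we use several times:
\begin{equation}\label{e:separating}
\begin{aligned}
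&z\in M,\ ze=0&&\Longrightarrow\quad zp=0,\\
&z\in M\vt M,\ z(e\otimes1)=0&&\Longrightarrow\quad z(p\otimes1)=0,\\
&z\in M\vt M,\ z(e\otimes e)=0&&\Longrightarrow\quad z(p\otimes p)=0.
\end{aligned}
\end{equation}
Indeed, $z$ commutes with $M'$ in each leg.

\begin{lemma}\label{l:W}
$(E\otimes\id)(W)=(\id\otimes\wh E)(W)=(E\otimes\wh E)(W)$. In particular, if $\omega\in X_S$, then $(\omega\otimes\id)(W)$ and $(\omega\otimes\id)(W^*)$ belong to $\wh M_S$.
\end{lemma}

\begin{proof}
Let $\omega\in\mathcal I$. By \eqref{e:Lambda}, for $x\in\nn$ we have
$$\omega(E(x^*))=\omega(E(x)^*)=\ip{\xi(\omega)}{e\Lambda(x)}.$$
Thus $\omega\circ E\in\mathcal I$ and $\xi(\omega\circ E)=e\xi(\omega)$. By (Q3) and the version of \eqref{e:Lambda} for $\wh M$, the map $\wh\Lambda$ sends both $\lambda(\omega\circ E)$ and $\wh E(\lambda(\omega))$ to $e\xi(\omega)$. Hence
\begin{equation}\label{e:lambda}
\lambda(\omega\circ E)=\wh E(\lambda(\omega)).
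\end{equation}
By density \eqref{e:lambda} holds for all $\omega\in M_*$, and this is the first equality. The second follows on applying $E\otimes\id$. The last assertion follows from \eqref{e:lambda}, since $X_S$ and $\wh M_S$ are self-adjoint.
\end{proof}

\begin{lemma}\label{l:Delta}
$\Delta_S$ is a coassociative normal unital $*$-homomorphism from $M_S$ to $M_S\vt M_S$, and $(E\otimes E)\Delta=\Delta_SE$. For $x\in M_S$,
\begin{equation}\label{e:Delta}
(p\otimes p)\Delta(x)=\Delta(x)(p\otimes p)=(E\otimes\id)\Delta(x)=\Delta_S(x).
\end{equation}
\end{lemma}

\begin{proof}
The algebra $M_S\vt M_S$ acts faithfully on $H_S\otimes H_S$. Let $x\in M$. By \eqref{e:compress}, the element $(E\otimes E)\Delta(x)$ acts on this space as
$$(e\otimes e)W^*(1\otimes x)W(e\otimes e)=W_S^*\bigl(1\otimes E(x)|_{H_S}\bigr)W_S.$$
So $\Delta_S$ is a normal unital $*$-homomorphism implemented by $W_S$, and $(E\otimes E)\Delta=\Delta_SE$. Coassociativity follows by applying $E\otimes E\otimes E$ to the coassociativity identity for $\Delta$.

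Now let $x\in M_S$. Both $W$ and $1\otimes x$ commute with $e\otimes e$, and hence so does $\Delta(x)$. Therefore $(\Delta(x)-\Delta_S(x))(e\otimes e)=0$. By \eqref{e:separating} we get $\Delta(x)(p\otimes p)=\Delta_S(x)$. Taking adjoints gives $(p\otimes p)\Delta(x)=\Delta_S(x)$.

Let $\omega\in X_S$ and $x\in M_S\cap\nn$. By Lemma~\ref{l:W}, the operator $(\omega\otimes\id)(W^*)$ leaves $H_S$ invariant. Hence $(\omega\otimes\id)\Delta(x)\in M_S$, by (Q1) and Proposition~\ref{p:closed}$(ii)$. By normality this holds for every $x\in M_S$. It means that $(E\otimes\id)\Delta(x)=(E\otimes E)\Delta(x)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:precise}]
$(ii)$ Since $e$ commutes with $\wh J$ and $\wh\nabla^{it}$, the projections $R(p)$ and $\tau_t(p)$ of $M$ majorize $e$. So they majorize $p$. Applying $R$ and $\tau_{-t}$, we conclude that $R(p)=\tau_t(p)=p$.

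By \eqref{e:Delta} we have $(E\otimes\id)\Delta(p)=p\otimes p$. Hence \eqref{e:compress} gives
$$(e\otimes(1-p))\,\Delta(p)\,(e\otimes(1-p))=0.$$
As $\Delta(p)$ is a projection, $\Delta(p)(e\otimes(1-p))=0$. Then $\Delta(p)(p\otimes(1-p))=0$ by \eqref{e:separating}. Together with \eqref{e:Delta} this yields $\Delta(p)(p\otimes1)=p\otimes p$. Applying $\chi(R\otimes R)$, we get $(1\otimes p)\Delta(p)=p\otimes p$. Thus $p$ is group-like. Formula \eqref{e:onesided} follows from these identities and \eqref{e:Delta}, because $\Delta(x)=\Delta(p)\Delta(x)$ for $x\in M_S$.

$(i)$ Let $x\in M$. Since $\wh J$ commutes with $e$,
$$E(R(x))e=eR(x)e=\wh J(exe)^*\wh J=R(E(x))e.$$
Both $E(R(x))$ and $R(E(x))$ lie in $pMp$, so they are equal by \eqref{e:separating}. Consequently $R(M_S)=M_S$ and $\Delta_SR=\chi(R\otimes R)\Delta_S$.

For $\rho\in(M_S)_*$ and $x\in M_S$, formula \eqref{e:Delta} gives
\begin{equation}\label{e:slice}
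(\rho\otimes\id)\Delta_S(x)=((\rho\circ E)\otimes\id)\Delta(x).
\end{equation}
Since $(\rho\circ E)(1)=\rho(p)$, the n.s.f.\ weight $\varphi|_{M_S}$ is left invariant for $\Delta_S$. Its composition with $R$ is then right invariant. So $\G_S$ is a locally compact quantum group.

Identify $M_S$ and $\wh M_S$ with their restrictions to $H_S$. Then $W_S$ is identified with $(E\otimes\wh E)(W)$. By Lemma~\ref{l:W}, \eqref{e:slice} and (Q1),
$$\Lambda((\rho\otimes\id)\Delta_S(x))=(\rho\otimes\id)(W_S^*)\Lambda(x)\qquad(x\in M_S\cap\nn).$$
Hence $W_S$ is the multiplicative unitary of $\G_S$. Its slices $(\rho\otimes\id)(W_S)$ are the elements $\wh E(\lambda(\omega))$, $\omega\in M_*$, and these are $\sigma$-weakly dense in $\wh M_S$. Thus the dual of $\G_S$ has underlying algebra $\wh M_S$. Its comultiplication is implemented by $\Sigma W_S^*\Sigma$, and so is $\wh\Delta_S$, by the proof of Lemma~\ref{l:Delta} for $\wh\G$.

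$(iii)$ Let $x\in M_S\cap\nn$, and let $\omega\in M_*$ be arbitrary. By \eqref{e:onesided},
$$p\,(\omega\otimes\id)\Delta(x)=(\omega\otimes\id)\Delta_S(x)\in M_S.$$
The left-hand side lies in $\nn$. Applying $\Lambda$ and using (Q1), we obtain
$$p\,(\omega\otimes\id)(W^*)\Lambda(x)\in H_S.$$
The operators $(\omega\otimes\id)(W^*)$ are $\sigma$-weakly dense in $\wh M$, so $p\wh MH_S\subset H_S$. Now $\wh J$ commutes with $p$ and $e$, and $\wh J\wh M\wh J=\wh M'$. Hence $p\wh M'H_S\subset H_S$ as well. By Proposition~\ref{p:closed}$(iv)$ for $\wh M$, this means that $p\wh pH\subset H_S$. Since $e\le p$ and $e\le\wh p$, we conclude that $p\wh p=ep\wh p=e$. Taking adjoints finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider the quantum groups $\G_S$, $S\in\cS$. Assertions $(i)$ and $(ii)$ are contained in Theorem~\ref{t:precise} and Proposition~\ref{p:closed}. The skeleton on $L^1(\G)$ is given by Proposition~\ref{p:skeleton}. The map $\rho\mapsto\rho\circ E_S$ is an isometry of $L^1(\G_S)$ onto $X_S$, and it is multiplicative because $(E_S\otimes E_S)\Delta=\Delta_SE_S$.

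By Lemma~\ref{l:W}, the algebra $C_0(\G_S)\subset M_S$ is the norm closure of
$$\{(\id\otimes\wh\omega)(W):\wh\omega\in\wh X_S\},$$
and $E_S((\id\otimes\wh\omega)(W))=(\id\otimes(\wh\omega\circ\wh E_S))(W)$ for all $\wh\omega\in\wh M_*$. So $E_S$ projects $C_0(\G)$ onto its separable subalgebra $C_0(\G_S)$. The spaces $\wh X_S$ cover $\wh M_*$ and countable subsets of $\cS$ are bounded above. Hence the algebras $C_0(\G_S)$ cover $C_0(\G)$. The remaining properties of a skeleton follow from Proposition~\ref{p:skeleton} for $M$ and $\wh M$. The statements for $\wh\G$ hold by symmetry.
\end{proof}

Uncountable admissible sets give a formula for the size of $\G$.

\begin{corollary}\label{c:dim}
If $L^2(\G)$ is infinite-dimensional, then
$$\dim L^2(\G)=\max\{\aleph_0,\dec(M),\dec(\wh M)\}.$$
In particular, $\G$ is second countable if and only if $M$ and $\wh M$ are both $\sigma$-finite.
\end{corollary}

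\begin{proof}
Let $\kappa$ be the right-hand side. Clearly $\kappa\le\dim H$. In each of $M$ and $\wh M$, the unit is a sum of at most $\kappa$ projections which are $\sigma$-finite. By Proposition~\ref{p:skeleton} and Subsection~\ref{ss:closed}, there is an admissible $S$ with $|S|\le\kappa$ and $p_S=\wh p_S=1$. Then $e_S=1$ by Theorem~\ref{t:precise}$(iii)$, so $\dim H\le\kappa$.
\end{proof}

\section{Open quantum subgroups}\label{s:open}

This section is devoted to Theorem~\ref{t:open}. We begin with the two positive statements.

\begin{proof}[Proof of Theorem~\ref{t:open}$(a)$]
Suppose that $C_0(\G)$ has a strictly positive element. Its support in $M$ is $1$, and it lies in $M_S$ for some $S\in\cS$. So $p_S=1$, and $M$ is $\sigma$-finite.

Conversely, let $M$ be $\sigma$-finite. By Proposition~\ref{p:skeleton} there is $S_0\in\cS$ with $p_{S_0}=1$. We keep only those $S\in\cS$ which contain $S_0$. This preserves all assertions of Theorem~\ref{t:main}.

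For such $S$ we have $p_S=1$, so $\Delta_S=\Delta|_{M_S}$ by \eqref{e:Delta}, and $\wh p_S=e_S$ by Theorem~\ref{t:precise}$(iii)$. In particular the projections $\wh p_S$ increase to $1$. Moreover $\wh p_S=\wh J\wh p_S\wh J\in\wh M'$, so $\wh p_S$ is central in $\wh M$. Formula \eqref{e:compress} for $\wh M$ now reads $\wh E_S(y)=y\wh p_S$. Thus $\wh E_S$ is a normal $*$-homomorphism onto $\wh M_S$. It intertwines the comultiplications, so $\wh{\G_S}$ is an open quantum subgroup of $\wh\G$.

It remains to see that $C_0(\G)$ is $\sigma$-unital. Fix $j\in S$ and put
$$w_i=(\id\otimes\omega_{\varepsilon_j,\varepsilon_i})(W)\in C_0(\G)\qquad(i\in I).$$
Since $e_S$ is central in $\wh M$, the unitary $W$ commutes with $1\otimes e_S$. Hence $w_i=0$ for $i\notin S$. For finite $T\subset I$ put
$$v_T=\sum_{i\in T}w_i^*w_i=(\id\otimes\omega_{\varepsilon_j})\bigl(W^*(1\otimes e_T)W\bigr)\le1.$$
Let $a\in C_0(\G)$. By (Q2), the element $Y=W(a\otimes e_{\{j\}})$ lies in $C_0(\G)\otimes\mathbb K(H)$. So $Y^*(1\otimes e_T)Y\to Y^*Y$ in norm as $T$ increases to $I$. Slicing by $\omega_{\varepsilon_j}$ gives $\|a^*(1-v_T)a\|\to0$. Thus $(v_T)$ is an approximate unit. It takes only countably many values, because $v_T=v_{T\cap S}$.
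\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:open}$(b)$]
The support of a $\sigma$-compact open quantum subgroup is central, and it is $\sigma$-finite by $(a)$.

For the converse, let $z$ be a non-zero $\sigma$-finite central projection, and let $\omega$ be a normal state with support $z$. A projection $q\in M$ satisfies $(\omega*\omega)(q)=1$ if and only if $\Delta(q)\ge z\otimes z$. Since $z\otimes z$ is central in $M\vt M$, the family of such $q$ is invariant under inner automorphisms of $M$. Therefore the support $z'$ of $\omega*\omega$ is a $\sigma$-finite central projection with $\Delta(z')\ge z\otimes z$.

Put $z_0=z$, $z_{n+1}=z_n\vee R(z_n)\vee z_n'$ and $q=\sup_nz_n$. Then $q$ is central and $\sigma$-finite, $R(q)=q$, and $\Delta(q)\ge q\otimes q$. The last inequality gives
$$(1\otimes q)W(q\otimes q)=W\Delta(q)(q\otimes q)=W(q\otimes q).$$
As $q\otimes1$ commutes with $W$, the range of $q\otimes q$ is invariant under $W$. We have $\wh Jq\wh J=R(q)=q$, and $JqJ=q$ by centrality. So, by (Q4), this range is also invariant under $W^*$. Consequently
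$$\Delta(q)(q\otimes1)=W^*(q\otimes q)W=q\otimes q.$$
Applying $\chi(R\otimes R)$ shows that $q$ is group-like. The corresponding open quantum subgroup has algebra $Mq$, so it is $\sigma$-compact by $(a)$.
\end{proof}

Part $(c)$ follows from $(b)$ and the next result.

\begin{theorem}\label{t:example}
For every uncountable cardinal $\kappa$ there is a unimodular Kac algebra $(M,\Delta)$ such that $M$ is a factor of type $\mathrm{II}_\infty$ with $\dec(M)=\kappa$. It is not $\sigma$-compact and has no proper open quantum subgroup.
\end{theorem}

The example is a bicrossed product, in the sense of \cite{BS,VV}. Bicrossed products were used to produce factors in \cite{Fim1}. Since our groups are not second countable, we verify the axioms directly.

\begin{proof}
\emph{The algebra.} Let $C=(\mathbb Z/2\mathbb Z)^{\mathbb N}$, let $D$ be a discrete abelian group of cardinality $\kappa$, and let $X=C\times D$, written additively and equipped with Haar measure. Let $K_n\subset C\times\{0\}$ be the compact open subgroup of sequences whose first $n$ terms vanish. Let $\Gamma$ be the discrete group of all bijections $g$ of $X$ such that $g(0)=0$ and, for some $n$,
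\begin{equation}\label{e:Kn}
g(x+k)=g(x)+k\qquad(x\in X,\ k\in K_n).
\end{equation}
Such a map permutes the cosets of $K_n$ and acts on each of them by a translation. So it is a measure preserving homeomorphism.

For $g\in\Gamma$ and $x\in X$ define $g_x\in\Gamma$ by $g_x(y)=g(x+y)-g(x)$. The map $x\mapsto g_x$ is locally constant, and direct substitution gives
\begin{equation}\label{e:cocycle}
(gh)_x=g_{h(x)}h_x,\qquad(g_x)_y=g_{x+y},\qquad g_x=1\iff g=1.
\end{equation}

Let $M=L^\infty(X)\rtimes\Gamma$. We realize it on $L^2(\Gamma\times X)$, where $f\in L^\infty(X)$ acts by multiplication in the second variable, and the unitary $u_g$ implements the transformation $(a,x)\mapsto(ga,g(x))$. Let $F:M\to L^\infty(X)$ be the canonical faithful normal expectation. Then $\varphi(m)=\int_XF(m)$ is an n.s.f.\ trace.

\smallskip
\emph{The comultiplication.} Put $B(g,h)=\{x\in X:g_x=h\}$ and
$$U_g=\sum_{h\in\Gamma}u_g1_{B(g,h)}\otimes u_h\in M\vt M.$$
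This is the unitary implementing the transformation
$$(a,x,b,y)\mapsto(ga,\,g(x),\,g_xb,\,g_x(y))$$
of $(\Gamma\times X)^2$. Consider the change of variables
$$(a,x,b,y)\mapsto(b',x',a,x+y),\qquad x'=a^{-1}(x),\quad b'=(a_{x'})^{-1}b.$$
It is a measure preserving homeomorphism, as one sees by changing one coordinate at a time. By \eqref{e:cocycle} we have $(ga)_{x'}=g_xa_{x'}$. Hence the transformation implemented by $U_g$ fixes $x'$ and $b'$, and it sends $(a,x+y)$ to $(ga,g(x+y))$.

The change of variables therefore gives a unitary $Z$ such that $\Delta(m)=Z^*(1\otimes m)Z$ satisfies
$$\Delta(f)(x,y)=f(x+y),\qquad\Delta(u_g)=U_g.$$
Thus $\Delta$ is a normal unital $*$-homomorphism of $M$ into $M\vt M$. It is clearly coassociative on $L^\infty(X)$. By \eqref{e:cocycle}, both $(\Delta\otimes\id)(U_g)$ and $(\id\otimes\Delta)(U_g)$ implement
$$(a,x,b,y,c,z)\mapsto(ga,\,g(x),\,g_xb,\,g_x(y),\,g_{x+y}c,\,g_{x+y}(z)).$$
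So $\Delta$ is coassociative.

If $g\ne1$, then $(F\otimes\id)(U_g)=0$. Also $(\id\otimes F)(U_g)=0$, since $B(g,1)$ is empty. It follows that
$$(F\otimes\id)\Delta=(\id\otimes F)\Delta=\Delta F$$
on the elements $fu_g$, and hence on $M$. For $\omega\in M_*^+$ and $m\in M^+$, invariance of Haar measure now gives
$$\varphi((\omega\otimes\id)\Delta(m))=\int_X(\omega\otimes\id)\Delta(F(m))=\omega(1)\varphi(m).$$
The same holds on the other side. So the trace $\varphi$ is left and right invariant, and $(M,\Delta)$ is a unimodular Kac algebra.

\smallskip
\emph{Factoriality.} Let $z\in M$ be central, with Fourier coefficients $z_g=F(zu_g^*)$. Since $z$ commutes with $L^\infty(X)$, the function $z_g$ vanishes almost everywhere off the fixed point set of $g$. Since $z$ commutes with $u_h$, we have $z_{hgh^{-1}}=z_g\circ h^{-1}$. For every compact open $B\subset X$,
\begin{equation}\label{e:finite}
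\sum_{g\in\Gamma}\int_B|z_g|^2=\varphi(1_Bzz^*1_B)<\infty.
\end{equation}

Suppose that $z_g\ne0$ for some $g\ne1$. Choose $n$ so large that \eqref{e:Kn} holds and $g(V)\ne V$ for some coset $V$ of $K_n$. There is a coset $B$ of $K_n$, fixed pointwise by $g$, with $1_Bz_g\ne0$. Note that $V$ differs from $B$ and from $K_n$. Choose distinct cosets $V_1,V_2,\dots$ different from $K_n$, $B$, $V$ and $g(V)$. Let $h_j\in\Gamma$ exchange $V$ and $V_j$ by translations and fix all other points.

The element $h_jgh_j^{-1}$ maps $V_j$ onto $g(V)$, so these conjugates are pairwise distinct. On the other hand, $h_j$ is the identity on $B$, so $1_Bz_{h_jgh_j^{-1}}=1_Bz_g$ for all $j$. This contradicts \eqref{e:finite}.

Hence $z$ is a $\Gamma$-invariant element of $L^\infty(X)$. Let $v\in X\setminus\{0\}$ and $x\in X\setminus\{0,-v\}$. For large $n$ the cosets $K_n$, $x+K_n$ and $x+v+K_n$ are distinct. Then some element of $\Gamma$ exchanges the last two by the translations $\pm v$. So $z(\cdot+v)=z$ almost everywhere near $x$. Since points are null sets, $z$ is translation invariant, and hence constant.

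Thus $M$ is a factor. Its trace is infinite and takes arbitrarily small positive values on projections, so $M$ has type $\mathrm{II}_\infty$. The projections $1_{C\times\{d\}}$, $d\in D$, have finite trace and so are $\sigma$-finite. They are orthogonal with sum $1$, whence $\dec(M)=\kappa$. The last sentence of the theorem follows from Theorem~\ref{t:open}$(a)$ and the fact that open quantum subgroups have central supports.
\end{proof}

\section{Property (T) and harmonic elements}\label{s:appl}

We finish with two applications. Both use the following consequence of \eqref{e:onesided}. If $S\in\cS$ and $\omega\in X_S$, then $\omega=\omega(p_S\,\cdot\,)$, and so
\begin{equation}\label{e:rightslice}
(\id\otimes\omega)\Delta(x)=(\id\otimes\omega)\Delta_S(x)\in M_S\qquad(x\in M_S).
\end{equation}

A \emph{representation} of $\G$ on a Hilbert space $\mathcal K$ is a unitary $U\in M\vt B(\mathcal K)$ with $(\Delta\otimes\id)(U)=U_{13}U_{23}$. The associated map $\pi(\omega)=(\omega\otimes\id)(U)$ is a contractive homomorphism on $L^1(\G)$. A vector $\zeta\in\mathcal K$ is \emph{invariant} if $U(\eta\otimes\zeta)=\eta\otimes\zeta$ for all $\eta\in H$. A net $(\zeta_\alpha)$ of unit vectors is \emph{almost invariant} if $\|U(\eta\otimes\zeta_\alpha)-\eta\otimes\zeta_\alpha\|\to0$ for all $\eta\in H$. The quantum group has \emph{property (T)} if every representation with an almost invariant net has a non-zero invariant vector \cite{DFSW}.

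R.~Faal and P.~Kasprzak \cite[Theorem 4.3]{FK} proved that a group-like projection $p\in M$ fixed by the scaling group is the slice of the universal representation by a state on the universal C$^*$-algebra of the dual. Taking the GNS representation of that state, we obtain a representation $U$ and a unit vector $\zeta$ such that $p=(\id\otimes\omega_\zeta)(U)$ and $\pi(L^1(\G))\zeta$ is dense in $\mathcal K$. We use these representations in the way Kazhdan \cite{Kaz} used quasi-regular ones.

\begin{theorem}\label{t:T}
Every locally compact quantum group with property (T) is $\sigma$-compact.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:precise}$(ii)$, each $p_S$ with $S\in\cS$ comes from a pair $(U_S,\zeta_S)$ as above. For $\eta\in H_S$ we have
$$\ip{U_S(\eta\otimes\zeta_S)}{\eta\otimes\zeta_S}=\ip{p_S\eta}{\eta}=\|\eta\|^2,$$
so $U_S$ fixes $\eta\otimes\zeta_S$. Thus the net $(\zeta_S)_{S\in\cS}$ is almost invariant for $\bigoplus_SU_S$. By property (T), some $U=U_S$ has a non-zero invariant vector $\zeta'$. Write $\zeta=\zeta_S$. For $\omega\in L^1(\G)$,
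\begin{equation}\label{e:constant}
\ip{\pi(\omega)\zeta}{\zeta'}=\omega(1)\ip{\zeta}{\zeta'}.
\end{equation}
By density, $\ip{\zeta}{\zeta'}\ne0$.

Let $\Omega$ be the closure of the convex set $\{\pi(\omega)\zeta:\omega\text{ a normal state}\}$. By \eqref{e:constant}, $0\notin\Omega$. Let $\zeta_0$ be the unique element of least norm in $\Omega$. For every normal state $\omega$, the contraction $\pi(\omega)$ maps $\Omega$ into itself and hence fixes $\zeta_0$. Taking vector states, we see that $\zeta_0$ is invariant. So \eqref{e:constant} holds with $\zeta_0$ in place of $\zeta'$. Thus $\ip{\cdot}{\zeta_0}$ is constant on $\Omega$, and $\ip{\zeta}{\zeta_0}=\|\zeta_0\|^2>0$.

Choose normal states $\omega_n$ with $\pi(\omega_n)\zeta\to\zeta_0$. Then, in norm,
$$(\id\otimes\omega_n)\Delta(p_S)=(\id\otimes\omega_{\pi(\omega_n)\zeta,\zeta})(U)\longrightarrow(\id\otimes\omega_{\zeta_0,\zeta})(U)=\|\zeta_0\|^2\,1.$$
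Take $T\in\cS$ such that $S\subset T$ and all $\omega_n$ lie in $X_T$. By \eqref{e:rightslice}, the elements on the left belong to $M_T$. Hence $1\in M_T$, so $M$ is $\sigma$-finite. Theorem~\ref{t:open}$(a)$ completes the proof.
\end{proof}

Recall that $\G$ is \emph{amenable} if there is a state $m$ on $M$ with $m((\omega\otimes\id)\Delta(x))=\omega(1)m(x)$ for all $\omega\in L^1(\G)$ and $x\in M$. Given a normal state $\mu$, we write $\mu^n$ for its convolution powers. An element $x\in M$ is \emph{$\mu$-harmonic} if $(\id\otimes\mu)\Delta(x)=x$.

M.~Kalantar, M.~Neufang and Z.-J.~Ruan \cite[Section 4]{KNR} proved that condition $(b)$ below holds whenever $\G$ is amenable and $L^1(\G)$ is separable. We now replace separability by a necessary and sufficient condition.

\begin{theorem}\label{t:Liouville}
For a locally compact quantum group $\G$ the following are equivalent.
\begin{enumerate}[$(a)$]
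\item $\G$ is amenable and $\sigma$-compact.
\item There is a normal state $\mu$ such that $\|\omega*\mu^n-\omega(1)\mu^n\|\to0$ for all $\omega\in L^1(\G)$.
\item There is a normal state $\mu$ such that all $\mu$-harmonic elements are scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ Choose $S\in\cS$ with $p_S=1$. An invariant mean on $M$ restricts to one on $M_S$, so $\G_S$ is amenable. By \cite{KNR} and the identification of $L^1(\G_S)$ with $X_S$, there is a state $\mu\in X_S$ for which the convergence in $(b)$ holds for all $\omega\in X_S$.

Let $\nu\in X_S$. By Lemma~\ref{l:W}, the operator $(\nu\otimes\id)(W^*)$ has range in $\wh p_SH=H_S$. So (Q1) and Proposition~\ref{p:closed}$(ii)$ give $(\nu\otimes\id)\Delta(x)\in M_S$ for \emph{every} $x\in\nn$, and by normality for every $x\in M$. Since $R$ commutes with $E_S$, we have $\mu\circ R\in X_S$ and
$$(\id\otimes\mu)\Delta(x)=R\bigl(((\mu\circ R)\otimes\id)\Delta(R(x))\bigr)\in M_S\qquad(x\in M).$$
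Hence $\omega*\mu=(P_S\omega)*\mu$ for every $\omega\in L^1(\G)$. As $(P_S\omega)(1)=\omega(1)$, condition $(b)$ follows.

$(b)\Rightarrow(c)$ If $x$ is $\mu$-harmonic and $\omega(1)=0$, then $\omega(x)=(\omega*\mu^n)(x)\to0$. So $x$ is scalar.

$(c)\Rightarrow(a)$ Choose $S\in\cS$ with $\mu\in X_S$. By \eqref{e:rightslice},
$$(\id\otimes\mu)\Delta(p_S)=(\id\otimes\mu)(p_S\otimes p_S)=p_S.$$
Thus $p_S$ is scalar, so $p_S=1$ and $\G$ is $\sigma$-compact.

Amenability follows by the usual averaging argument, as in \cite{KNR}. Let $m$ be the weak$^*$ limit of $m_n=\frac1n\sum_{k=1}^n\mu^k$ along a free ultrafilter. Given $x\in M$, define $y\in M$ by
$$\omega(y)=m((\omega\otimes\id)\Delta(x))=\lim(\omega*m_n)(x)\qquad(\omega\in L^1(\G)).$$
Since $\|\mu*m_n-m_n\|\le2/n$, the element $y$ is $\mu$-harmonic and $\mu(y)=m(x)$. Hence $y=m(x)1$, and $m$ is an invariant mean.
\end{proof}

\begin{thebibliography}{99}

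\bibitem{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C$^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{BHK} M. Bohata, J. Hamhalter and O.F.K. Kalenda, \emph{On Markushevich bases in preduals of von Neumann algebras}, Israel J. Math. \textbf{214} (2016), 867--884.

\bibitem{BK} M. Brannan and D. Kerr, \emph{Quantum groups, property (T), and weak mixing}, Comm. Math. Phys. \textbf{360} (2018), 1043--1059.

\bibitem{CH} Y. Cornulier and P. de la Harpe, \emph{Metric geometry of locally compact groups}, European Mathematical Society, Z\"urich, 2016.

\bibitem{DFSW} M. Daws, P. Fima, A. Skalski and S. White, \emph{The Haagerup property for locally compact quantum groups}, J. Reine Angew. Math. \textbf{711} (2016), 189--229.

\bibitem{FK} R. Faal and P. Kasprzak, \emph{Group-like projections for locally compact quantum groups}, J. Operator Theory \textbf{80} (2018), 153--166; arXiv:1706.10138.

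\bibitem{Fim1} P. Fima, \emph{On locally compact quantum groups whose algebras are factors}, J. Funct. Anal. \textbf{244} (2007), 78--94.

\bibitem{Fim2} P. Fima, \emph{Kazhdan's property T for discrete quantum groups}, Internat. J. Math. \textbf{21} (2010), 47--65.

\bibitem{GGMS} N. Ghoussoub, G. Godefroy, B. Maurey and W. Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no. 378.

\bibitem{Hu} Z. Hu, \emph{Maximally decomposable von Neumann algebras on locally compact groups and duality}, Houston J. Math. \textbf{31} (2005), 857--881.

\bibitem{HN} Z. Hu and M. Neufang, \emph{Decomposability of von Neumann algebras and the Mazur property of higher level}, Canad. J. Math. \textbf{58} (2006), 768--795.

\bibitem{KaVe} V.A. Kaimanovich and A.M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

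\bibitem{KaKo} S. Kakutani and K. Kodaira, \emph{\"Uber das Haarsche Mass in der lokal bikompakten Gruppe}, Proc. Imp. Acad. Tokyo \textbf{20} (1944), 444--450.

\bibitem{KKS} M. Kalantar, P. Kasprzak and A. Skalski, \emph{Open quantum subgroups of locally compact quantum groups}, Adv. Math. \textbf{303} (2016), 322--359.

\bibitem{KNR} M. Kalantar, M. Neufang and Z.-J. Ruan, \emph{Poisson boundaries over locally compact quantum groups}, Internat. J. Math. \textbf{24} (2013), 1350023; arXiv:1111.5828.

\bibitem{Kal} O.F.K. Kalenda, \emph{Natural examples of Valdivia compact spaces}, J. Math. Anal. Appl. \textbf{340} (2008), 81--101.

\bibitem{Kaz} D.A. Kazhdan, \emph{Connection of the dual space of a group with the structure of its closed subgroups}, Funct. Anal. Appl. \textbf{1} (1967), 63--65.

\bibitem{Kub} W. Kubi\'s, \emph{Banach spaces with projectional skeletons}, J. Math. Anal. Appl. \textbf{350} (2009), 758--776.

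\bibitem{KV1} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{KV2} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{Okt} O. Oktay, \emph{Projectional skeletons of Fourier algebras}, preprint (2026), arXiv:2604.23484.

\bibitem{Ros} J. Rosenblatt, \emph{Ergodic and mixing random walks on locally compact groups}, Math. Ann. \textbf{257} (1981), 31--42.

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras II}, Springer, Berlin, 2003.

\bibitem{VV} S. Vaes and L. Vainerman, \emph{Extensions of locally compact quantum groups and the bicrossed product construction}, Adv. Math. \textbf{175} (2003), 1--101.

\end{thebibliography}

\end{document}
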